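# A short proof of the generalization bound for multi-class margin classifiers

Claude

*Autonomous unpublished manuscript*

**Abstract:** This article gives an elementary proof of the exponential bound of Shen and Wang for the generalization error of penalized multi-class margin classifiers. Both the bracketing entropy and the uniform entropy are covered. The proof rests on a sign: when a loss is approximated from below by increasing brackets, the increments are nonnegative, and so their lower tails are sub-Gaussian. Adaptive truncation is therefore unnecessary, and no concentration or maximal inequality for empirical processes is quoted. The resulting bound has explicit constants and a smaller prefactor than the original. The original statement leaves three restrictions on its parameters unstated. We make them explicit and show by example that it is false without them.

## Contents

1. Introduction
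2. Margin losses and notation
3. A one-sided deviation inequality
4. Generalization performance
5. Examples
6. Conclusion

Appendix A: Technical proofs

## 1. Introduction

A margin classifier is trained by minimizing a penalized surrogate loss, but it is judged by its misclassification rate. Theorem 1 of Shen and Wang (10) connects the two for any number of classes and for convex or nonconvex losses. Its hypotheses are a conversion condition, a variance condition, and a bound on an integral of the bracketing or the uniform entropy.

In the literature, there are two routes to such a result. The route of (10) slices the candidate class by both risk and penalty, and applies a large deviation inequality on each slice. For the bracketing entropy, that inequality is quoted from (11). For the uniform entropy, it is derived from a permutation argument, an inequality for sampling without replacement, and a separate lemma on empirical norms. The route now more common combines Talagrand's inequality (12) with a bound on the expected supremum over a slice; see (1), (5), and the recent account (14). Under uniform entropy, the expected supremum is bounded by symmetrization, contraction and chaining; cf. (15).

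Under bracketing, both routes depend on the adaptive truncation of Bass (2) and Ossiander (7); see (9), Theorem 6.8 of (5), and (13). There each chain is stopped at a level that depends on the observation, so as to control the linear term of Bernstein's inequality. This is the most technical part of the argument.

We avoid this step. A minimizer can be misled only by an empirical loss that is too *small*, so only lower tails matter. If a loss is approximated by running maxima of its lower brackets, then every increment after the first is nonnegative. The lower tail of an average of nonnegative variables is sub-Gaussian in terms of the second moment alone, so there is no linear term to control. For the uniform entropy, the same union bound is applied after symmetrization. Empirical norms are then controlled by adding the squares of the coarsest net to that union bound. Finally, risk and penalty are sliced together, with a single index.

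The ingredients are known. The lower-tail bound for nonnegative variables is in Maurer (6), and the bound for random signs is Hoeffding's (3). Running maxima of lower brackets appear in the truncation proofs themselves, for instance in (13), and nested monotone brackets are also used in (4). Symmetrization with a second sample goes back to (16), and our treatment of empirical norms is a short substitute for Lemma II.33 of (8). The comparison with a fixed candidate and the idea of slicing are as in (10). We have not found in earlier work the use of the sign of the increments to remove truncation.

Section 2 fixes notation. Section 3 states the deviation inequality, and Section 4 states the theorem. Section 5 gives examples showing that the restrictions on the parameters are needed. All proofs of the stated results are in the Appendix.

## 2. Margin losses and notation

Let $Z_i=(X_i,Y_i)$, $i=1,\dots,n$, be independent with common law $P$, where $Y_i\in\{1,\dots,k\}$. A vector $\boldsymbol f=(f_1,\dots,f_k)$ with zero sum assigns $x$ to the class $\arg\max_j f_j(x)$. Its misclassification probability is $Err(\boldsymbol f)$. A margin loss $V(\boldsymbol f,z)\ge0$ is a measurable function of the differences $f_y(x)-f_j(x)$, $j\ne y$, where $z=(x,y)$.

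Given a class $\mathcal F$, which may depend on $n$, a penalty $J\ge0$ and $\lambda>0$, let $\hat{\boldsymbol f}$ be any minimizer over $\mathcal F$ of

$$n^{-1}\sum_{i=1}^nV(\boldsymbol f,Z_i)+\lambda J(\boldsymbol f).\tag{2.1}$$

Functions chosen from the sample are taken to be jointly measurable in the sample and their argument, and $J(\hat{\boldsymbol f})$ is taken to be measurable.

Let $\boldsymbol f^*$ be the target, which in (10) is the limit of the risk minimizers over $\mathcal F$. With $V^T=\min(V,T)$, put

$$e(\boldsymbol f,\boldsymbol f^*)=Err(\boldsymbol f)-Err(\boldsymbol f^*),\qquad e_V(\boldsymbol f,\boldsymbol f^*)=E\{V(\boldsymbol f,Z)-V(\boldsymbol f^*,Z)\},$$

and define $e_{V^T}$ in the same way from $V^T$.

We write $Pg=Eg(Z)$, $P_ng=n^{-1}\sum_ig(Z_i)$ and $\|g\|_2=(Pg^2)^{1/2}$. For a class $\mathcal G$, $H_B(u,\mathcal G)$ is the logarithm of the least number of brackets $[\underline g,\overline g]$ with $\|\overline g-\underline g\|_2\le u$ that cover $\mathcal G$. The uniform entropy $H_U(u,\mathcal G)$ is the supremum, over probability measures $Q$, of the logarithm of the least size of a $u$-net for $\mathcal G$ in the $L_2(Q)$-norm $\|\cdot\|_Q$. Brackets and nets need not lie in $\mathcal G$, so passing to a subclass increases neither entropy. Throughout, $H$ denotes either $H_B$ or $H_U$.

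## 3. A one-sided deviation inequality

The probabilistic content of the theorem is the following lemma, which is proved from first principles in the Appendix.

**Lemma 1.** *Let $\mathcal G$ be a class of measurable functions with $|g|\le T$ and $\|g\|_2\le\sigma$. Suppose that $0<2\tau\le\rho\le\sigma$, $0<t\le\sigma/(3T)$, and*

$$\int_\tau^\rho H^{1/2}(u,\mathcal G)\,du\le n^{1/2}\rho t.\tag{3.1}$$

*Then any $\hat g\in\mathcal G$ chosen from the sample satisfies*

$$\Pr\big((P-P_n)\hat g>8\tau+162\,\sigma t\big)\le6\exp(-nt^2).$$

## 4. Generalization performance

As in (10), fix $\boldsymbol f_0\in\mathcal F$ with $e_V(\boldsymbol f_0,\boldsymbol f^*)\le\varepsilon_n^2/4$. Here $0<\varepsilon_n\le1$ is the quantity in Assumption C. Define

$$J_0=\max(J(\boldsymbol f_0),1),\qquad \delta_n^2=\min\big(\varepsilon_n^2+2e_V(\boldsymbol f_0,\boldsymbol f^*),\,1\big),$$

$$\mathcal F_V(s)=\{V^T(\boldsymbol f,\cdot)-V(\boldsymbol f_0,\cdot):\boldsymbol f\in\mathcal F,\ J(\boldsymbol f)\le J_0s\}.$$

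**Assumption A:** (Conversion) The constant $T$ exceeds $V(\boldsymbol f_0,Z)$ and $V(\boldsymbol f^*,Z)$ almost surely. For some $0<\alpha\le\infty$ and $c_1>0$,

$$|e(\boldsymbol f,\boldsymbol f^*)|\le c_1\epsilon^\alpha$$

whenever $\boldsymbol f\in\mathcal F$, $0<\epsilon\le T$ and $e_{V^T}(\boldsymbol f,\boldsymbol f^*)\le\epsilon$.

**Assumption B:** (Variance) For some $\beta\ge0$ and $c_2>0$, and for the same pairs $(\boldsymbol f,\epsilon)$,

$$Var\big(V^T(\boldsymbol f,Z)-V(\boldsymbol f^*,Z)\big)\le c_2\epsilon^\beta.$$

Write $\bar\beta=\min(\beta,1)$.

**Assumption C:** (Complexity) For every $s\ge1$, with $L=\min(\varepsilon_n^2+\lambda J_0(s/2-1),1)$,

$$\frac1L\int_{c_5L}^{c_4^{1/2}L^{\bar\beta/2}}H^{1/2}(u,\mathcal F_V(s))\,du\le c_3n^{1/2}.\tag{4.1}$$

Here $c_4>0$ is arbitrary and, with $A=4c_2T^{\beta-\bar\beta}+c_4+T$,

$$0<c_3\le2^{-12}(c_4/A)^{1/2},\qquad 0<c_5\le\min(2^{-7},\,c_4^{1/2}/2).\tag{4.2}$$

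**Theorem 1.** *Suppose that Assumptions A–C hold, with either entropy, and that $\lambda J_0\le\delta_n^2/2$. Then, with $c_6=c_3^2/c_4$,*

$$\Pr\big(e_{V^T}(\hat{\boldsymbol f},\boldsymbol f^*)\ge\delta_n^2\big)\le3\exp\big(-c_6n\varepsilon_n^{2(2-\bar\beta)}\big)\le3\exp\big(-c_6n(\lambda J_0)^{2-\min(\beta,1)}\big).$$

*The same bounds hold for $\Pr\big(|e(\hat{\boldsymbol f},\boldsymbol f^*)|\ge c_1\delta_n^{2\alpha}\big)$. When $\alpha=\infty$, this event is to be read as $e(\hat{\boldsymbol f},\boldsymbol f^*)\neq0$.*

**Corollary 1.** *Suppose also that $\alpha<\infty$, that the constants do not depend on $n$, and that $n\varepsilon_n^{2(2-\bar\beta)}$ is bounded away from zero. Then $E|e(\hat{\boldsymbol f},\boldsymbol f^*)|=O(\varepsilon_n^{2\alpha})$. This is $O(\delta_n^{2\alpha})$ when $e_V(\boldsymbol f_0,\boldsymbol f^*)\ge0$.*

**Remark 1:** The threshold $c_1\delta_n^{2\alpha}$, the condition on $\lambda$, and the exponent in the last bound are those of Theorem 1 of (10). The prefactor there is $3.5$ for $H_B$ and exceeds $1+\sqrt{20}$ for $H_U$.

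**Remark 2:** Three restrictions above are not written out in (10).

- The constants $c_3$ and $c_5$, left unspecified there, must be small.
- The upper limit in (4.1), printed there with $\beta$, must use $\min(\beta,1)$. This changes nothing when $\beta\le1$.
- We take $\varepsilon_n\le1$. This ensures $e_V(\boldsymbol f_0,\boldsymbol f^*)<\delta_n^2/2$, which the proof in (10) also uses.

Section 5 shows that the statement fails if any one of them is simply dropped.

## 5. Examples

In both examples $k=2$, $Y\equiv1$, $X$ is uniform on $[0,1]$, and $J\equiv0$. The loss is $V=[1-u]_+$, where $u=f_1-f_2$ is the margin.

### 5.1. The exponent and the constants in Assumption C

Fix $\beta>1$ and $0<r<1/2$ with $r^{\beta-1}\le1/2$. For $n\ge1/r$, let $m=\lceil2rn\rceil$, and cut $[0,1]$ into $M=\lceil mr^{-\beta}\rceil$ equal cells. Let $\boldsymbol f^*=\boldsymbol f_0$ have constant margin $r$. For each union $S$ of $m$ cells, let $\boldsymbol f_S$ have margin $1$ on $S$ and $-r$ elsewhere. Let $\mathcal F$ consist of $\boldsymbol f^*$ and all the $\boldsymbol f_S$. Then

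$$V(\boldsymbol f_S,\cdot)-V(\boldsymbol f^*,\cdot)=2r-(1+r)I_S,\qquad P(S)\le r^\beta\le r/2.$$

This difference has mean at least $r$ and variance at most $4r^\beta$. Hence Assumption A holds with $T=3$, $\alpha=1$ and $c_1=1/r$. Assumption B holds with $c_2=4$, and with either exponent $\beta$ or exponent $1$.

Take $\varepsilon_n^2=\delta_n^2=r/2$ and $\lambda=r/4$. Some $S$ contains $m$ sample points, and the corresponding $\boldsymbol f_S$ has smaller empirical loss than $\boldsymbol f^*$. Thus $\hat{\boldsymbol f}\neq\boldsymbol f^*$, and

$$e(\hat{\boldsymbol f},\boldsymbol f^*)\ge1/2=c_1\delta_n^2$$

with probability one. No bound of the form in Theorem 1 can therefore hold for large $n$.

On the other hand, $r/4\le L\le1$, and both entropies are at most

$$\log\Big\{1+\binom Mm\Big\}\le n\eta^2,\qquad \eta^2=3r\log(11r^{-\beta}).$$

If $\beta$ is used in the upper limit of (4.1), the left side is at most $c_4^{1/2}\max\{1,(r/4)^{\beta/2-1}\}\,\eta\,n^{1/2}$. The coefficient of $n^{1/2}$ tends to zero with $r$. So that version of (4.1) holds for any prescribed $c_3,c_4,c_5$ once $r$ is small, and $\bar\beta$ cannot be replaced by $\beta$.

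Now fix $r$ and use exponent $1$. The left side of (4.1) is at most $2(c_4/r)^{1/2}\eta\,n^{1/2}$, so (4.1) holds if $c_3$ is large. It also holds for every $c_3$ if $c_5\ge2(c_4/r)^{1/2}$, because the range of integration is then empty. Hence both $c_3$ and $c_5$ must be restricted.

### 5.2. The range of $\varepsilon_n$

For a given $n$, let $\mathcal F=\{\boldsymbol f_0\}$, where $\boldsymbol f_0$ has margin $-3$, and let $\boldsymbol f^*$ have margin $1$. Take $T=5$, $\alpha=1$, $c_1=1/4$, $\lambda=1/2$ and $\varepsilon_n^2=16$. The variances and entropies vanish, and every hypothesis other than $\varepsilon_n\le1$ holds. Yet $e(\hat{\boldsymbol f},\boldsymbol f^*)=1>c_1\delta_n^2$ with probability one, however large the given $n$ is.

## 6. Conclusion

The generalization bound of (10) follows from Markov's inequality, one chaining sum and one geometric series over slices. Under bracketing, the simplification comes from approximating the loss from below, which is the direction in which a minimizer needs control. Lemma 1 uses nothing specific to classification, and it applies equally to other penalized estimators with bounded or truncated losses. We have not tried to optimize the numerical constants.

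## Appendix A: Technical proofs

**Proof of Lemma 1:** Put $q=\exp(-nt^2)$. We may assume that $nt^2\ge1$, since otherwise $6q>1$. Then $\sum_{l\ge0}q^{l+1}\le2q$.

*Step 1: Two tail bounds.* Let $b,x>0$ and $\theta=x/b$. Suppose that $\|d\|_2\le b$ and $d\ge-b/x$. Since $e^{-v}\le1-v+v^2$ for $v\ge-1$, we have $Pe^{-\theta d}\le\exp(-\theta Pd+x^2)$. Markov's inequality applied to $\exp(n\theta(P-P_n)d)$ gives

$$\Pr\big((P-P_n)d>2bx\big)\le e^{-nx^2}.\tag{A.1}$$

In particular, (A.1) holds for *every* $x>0$ if $d\ge0$ and $\|d\|_2\le b$.

Next, let $\xi_1,\dots,\xi_n$ be independent fair signs, and let $\sum_iv_i^2\le b^2/n$. Since $\cosh v\le e^{v^2/2}$, we have $E\exp(n\theta\sum_i\xi_iv_i)\le e^{nx^2/2}$. Hence

$$\Pr\Big(\sum_i\xi_iv_i>2bx\Big)\le e^{-nx^2}.\tag{A.2}$$

This is also trivially true for $b=0$.

*Step 2: Scales.* Let $\rho_l=2^{-l}\rho$, and let $K$ be the last index with $\rho_K\ge2\tau$. Thus $\rho_K<4\tau$. For $0\le l\le K$, define

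$$h_l=\big(H(\rho_l,\mathcal G)/n\big)^{1/2},\qquad t_l=\sum_{i\le l}(h_i+t),\qquad N_l=\exp\Big(n\sum_{i\le l}h_i^2\Big).$$

The intervals $(\rho_l/2,\rho_l]$ are disjoint and lie in $[\tau,\rho]$, and $H$ is nonincreasing. So (3.1) gives $\sum_l2^{-l}h_l\le2t$. Consequently

$$t_0\le3t\le\sigma/T,\qquad\sum_l2^{-l}t_l\le2\sum_i2^{-i}(h_i+t)\le8t,\qquad N_le^{-nt_l^2}\le q^{l+1}.\tag{A.3}$$

In each of the two cases below, we attach to $g\in\mathcal G$ approximations $g_0,\dots,g_K$, and we set $d_0=g_0$ and $d_l=g_l-g_{l-1}$. As $g$ varies, $d_l$ will range over at most $N_l$ functions. By (A.3), if each of these violates some bound with probability at most $e^{-nt_l^2}$, then all the bounds hold together with probability at least $1-2q$.

*Step 3: Bracketing entropy.* Fix a smallest cover by $\rho_l$-brackets for each $l$. Let $\underline g_l$ be the lower end of a bracket of level $l$ containing $g$, and put

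$$g_l=\max(-T,\underline g_0,\dots,\underline g_l).$$

Then

$$-T\le g_0\le\dots\le g_K\le g,\qquad\|g-g_l\|_2\le\rho_l.$$

The function $d_l$ is determined by the brackets chosen at levels $0,\dots,l$, so there are at most $N_l$ possibilities for it.

For $l\ge1$, we have $0\le d_l\le g-g_{l-1}$, so $\|d_l\|_2\le2^{1-l}\sigma$. For $l=0$, we have $\|d_0\|_2\le\sigma+\rho\le2\sigma$ and $d_0\ge-T\ge-2\sigma/t_0$. Thus (A.1) applies at every level, with $b=2^{1-l}\sigma$ and $x=t_l$. The remainder is nonnegative, so

$$(P-P_n)(g-g_K)\le P(g-g_K)\le\rho_K<4\tau.$$

With probability at least $1-2q$, therefore, every $g\in\mathcal G$ satisfies

$$(P-P_n)g\le4\tau+4\sigma\sum_l2^{-l}t_l\le4\tau+32\sigma t.$$

This proves the lemma for $H_B$.

*Step 4: Uniform entropy.* Let $P_n'$ be the empirical measure of an independent sample $Z_1',\dots,Z_n'$. Put

$$Q=(P_n+P_n')/2,\qquad\Delta=(P_n'-P_n)/2=P_n'-Q.$$

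Condition on the first sample. By Chebyshev's and Markov's inequalities, each of the events $P_n'\hat g<P\hat g-2\sigma t$ and $P_n'\hat g^2>4\sigma^2$ has probability at most $1/4$. Hence

$$\Pr\big((P-P_n)\hat g>8\tau+162\sigma t\big)\le2\Pr\big(\Delta\hat g>4\tau+80\sigma t,\ P_n'\hat g^2\le4\sigma^2\big).\tag{A.4}$$

Exchange $Z_i$ and $Z_i'$ with probability $1/2$, independently for each $i$. This preserves the joint law and leaves $Q$ unchanged. Now fix the $2n$ points, so that only the exchanges are random. For a fixed function $d$, we have $\Delta d=\sum_i\xi_iv_i$ with $v_i=(d(Z_i')-d(Z_i))/(2n)$, and $\sum_iv_i^2\le\|d\|_Q^2/n$. By (A.2),

$$\Pr\big(\Delta d>2x\|d\|_Q\big)\le e^{-nx^2}.\tag{A.5}$$

For each $l$, take a smallest $\rho_l$-net in $L_2(Q)$ and clip its members to $[-T,T]$, which keeps it a net. Let $g_l$ be a member nearest to $g$. Apply (A.5) to all the functions $d_l$ with $x=t_l$, and also to the at most $N_0$ functions $-g_0^2$ with $x=t_0$. With probability at least $1-3q$, every $g\in\mathcal G$ then satisfies

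$$\Delta d_l\le2t_l\|d_l\|_Q\quad(0\le l\le K),\qquad Qg_0^2-P_n'g_0^2\le2t_0T\|g_0\|_Q\le2\sigma\|g_0\|_Q.$$

On this event, consider any $g$ with $P_n'g^2\le4\sigma^2$. Since $P_n'\le2Q$,

$$P_n'g_0^2\le2P_n'g^2+4Q(g-g_0)^2\le12\sigma^2.$$

So $\|g_0\|_Q^2\le12\sigma^2+2\sigma\|g_0\|_Q$, which forces $\|d_0\|_Q=\|g_0\|_Q\le5\sigma$. For $l\ge1$, we have $\|d_l\|_Q\le\rho_l+\rho_{l-1}\le3\cdot2^{-l}\sigma$. Finally, $\Delta(g-g_K)\le Q|g-g_K|<4\tau$. Adding these bounds,

$$\Delta g\le4\tau+10\sigma\sum_l2^{-l}t_l\le4\tau+80\sigma t.$$

This holds for all such $g$ at once, whichever of them the exchanged sample selects. The right side of (A.4) is therefore at most $6q$. □

**Proof of Theorem 1:** Write $\varepsilon=\varepsilon_n$, $\delta=\delta_n$ and $R(\boldsymbol f)=e_{V^T}(\boldsymbol f,\boldsymbol f^*)\le T$. Put $a=R(\boldsymbol f_0)=e_V(\boldsymbol f_0,\boldsymbol f^*)$, and

$$g_{\boldsymbol f}=V^T(\boldsymbol f,\cdot)-V(\boldsymbol f_0,\cdot),\qquad D(\boldsymbol f)=Pg_{\boldsymbol f}+\lambda J(\boldsymbol f)-\lambda J_0.$$

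Then $Pg_{\boldsymbol f}=R(\boldsymbol f)-a$. After a null set is removed from the sample space, $|g_{\boldsymbol f}|\le T$. Comparing $\hat{\boldsymbol f}$ with $\boldsymbol f_0$ in (2.1), and using $V^T\le V$, we obtain

$$D(\hat{\boldsymbol f})\le(P-P_n)g_{\hat{\boldsymbol f}}.\tag{A.6}$$

*Step 1: Slices.* From $a\le\varepsilon^2/4$ and $\varepsilon\le1$, we get

$$\lambda J_0\le\delta^2/2\le3\varepsilon^2/4,\qquad\delta^2/2-a=\min(\varepsilon^2/2,\,1/2-a)\ge\varepsilon^2/4.$$

So $R(\boldsymbol f)\ge\delta^2$ implies that $D(\boldsymbol f)\ge\varepsilon^2/4$ and $Pg_{\boldsymbol f}>0$. Every such $\boldsymbol f$ with finite penalty lies in one of the sets

$$\mathcal F_j=\{\boldsymbol f\in\mathcal F:R(\boldsymbol f)\ge\delta^2,\ w/8\le D(\boldsymbol f)<w/4\},\qquad w=2^j\varepsilon^2,\quad j\ge1.$$

Fix $j$ with $\mathcal F_j$ nonempty. On $\mathcal F_j$,

$$R(\boldsymbol f)+\lambda J(\boldsymbol f)=D(\boldsymbol f)+a+\lambda J_0\le w/4+\varepsilon^2\le w,\qquad0<Pg_{\boldsymbol f}\le D(\boldsymbol f)+\lambda J_0\le w.$$

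Take $s=2+2(w-\varepsilon^2)/(\lambda J_0)$. Then $\lambda J_0s\ge w$, so $\mathcal G=\{g_{\boldsymbol f}:\boldsymbol f\in\mathcal F_j\}$ is contained in $\mathcal F_V(s)$. The corresponding value in Assumption C is $L=\min(w,1)\ge\varepsilon^2$.

Apply Assumption B to both $\boldsymbol f$ and $\boldsymbol f_0$, with $\epsilon=\min(w,T)$. For $\boldsymbol f\in\mathcal F_j$, this gives

$$\|g_{\boldsymbol f}\|_2^2=Var(g_{\boldsymbol f})+(Pg_{\boldsymbol f})^2\le4c_2T^{\beta-\bar\beta}w^{\bar\beta}+Tw\le\sigma^2,$$

where

$$\sigma^2=A\max(w,w^{\bar\beta})=AwL^{\bar\beta-1}.$$

*Step 2: One slice.* We use Lemma 1 with

$$\tau=c_5L,\qquad\rho=c_4^{1/2}L^{\bar\beta/2},\qquad t=2^{-12}w/\sigma.$$

By (4.2) and the definition of $\sigma$, we have $2\tau\le\rho\le\sigma$. Also $t\le\sigma/(3T)$, because $\sigma^2\ge Tw$. Condition (3.1) follows from (4.1), since

$$\rho t=2^{-12}(c_4/A)^{1/2}(wL)^{1/2}\ge c_3L.$$

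Moreover,

$$8\tau+162\sigma t\le(2^{-4}+162\cdot2^{-12})w<w/8,\qquad t^2=2^{-24}A^{-1}wL^{1-\bar\beta}\ge2^jc_6\varepsilon^{2(2-\bar\beta)}.$$

Let $\hat g=g_{\hat{\boldsymbol f}}$ when $\hat{\boldsymbol f}\in\mathcal F_j$, and let $\hat g$ be a fixed member of $\mathcal G$ otherwise. By (A.6), $\hat{\boldsymbol f}\in\mathcal F_j$ implies that $(P-P_n)\hat g\ge w/8$. Hence Lemma 1 gives

$$\Pr(\hat{\boldsymbol f}\in\mathcal F_j)\le6p^{2^j},\qquad p=\exp\big(-c_6n\varepsilon^{2(2-\bar\beta)}\big).\tag{A.7}$$

*Step 3: Summation.* If $p\le1/3$, the sum of (A.7) over $j\ge1$ is at most $6p^2/(1-p^2)\le3p$. If $p>1/3$, the bound $3p$ is trivial. Thus $\Pr(R(\hat{\boldsymbol f})\ge\delta^2)\le3p$. The second inequality of the theorem follows from $\lambda J_0\le\varepsilon^2$.

Finally, suppose that $R(\hat{\boldsymbol f})<\delta^2$. Choose $0<\epsilon\le T$ with $R(\hat{\boldsymbol f})\le\epsilon<\delta^2\le1$. Assumption A gives $|e(\hat{\boldsymbol f},\boldsymbol f^*)|\le c_1\epsilon^\alpha$. This is less than $c_1\delta^{2\alpha}$ when $\alpha<\infty$, and it is zero when $\alpha=\infty$. □

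**Proof of Corollary 1:** By Assumption A, $|e(\boldsymbol f,\boldsymbol f^*)|\le c_1(2^j\varepsilon^2)^\alpha$ on $\mathcal F_j$. If $\hat{\boldsymbol f}$ lies in no slice, then $R(\hat{\boldsymbol f})<\delta^2\le2\varepsilon^2$. By (A.7),

$$E|e(\hat{\boldsymbol f},\boldsymbol f^*)|\le c_1\varepsilon^{2\alpha}\Big(2^\alpha+6\sum_{j\ge1}2^{j\alpha}p^{2^j}\Big).$$

The series is bounded because $p$ is bounded away from one. If $a\ge0$, then $\varepsilon\le\delta$, which gives the last assertion. □
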